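\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\op[1]{\operatorname{#1}}
\newcommand\ot{\otimes}
\newcommand\we{\wedge}
\newcommand\p{\partial}
\newcommand\vp{\varphi}
\newcommand\La{\Lambda}
\newcommand\SD{\mathcal{SD}}
\newcommand\N{\mathcal{N}}
\newcommand\U{\mathcal{U}}
\newcommand\W{\mathcal{W}}
\newcommand\D{\mathcal{D}}
\newcommand\F{\mathfrak{F}}
\newcommand\A{\mathfrak{A}}

\begin{document}

\title[A normal form for self-dual structures]{A rational normal form for\\ self-dual conformal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kruglikov and Schneider that counts and generates the scalar differential invariants of self-dual conformal structures. One tensor formula defines a canonical coframe without radicals, and this coframe determines a unique normal form of every generic jet. The Hilbert polynomial, finite generation and separation of generic orbits all follow from the normal form, in Riemannian and split signature at once.
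\end{abstract}

\maketitle

\section*{Introduction}

On an oriented four-manifold with a metric $g$ of Riemannian or split signature, the Hodge star decomposes the 2-forms as $\La_+\oplus\La_-$ and the Weyl tensor as $W=W_++W_-$. The self-duality equation $W_-=0$ is preserved by diffeomorphisms and by rescalings of $g$. To recognize its solutions up to these transformations, one looks for scalar differential invariants.

Let $\F_k$ be the field of rational invariants of order at most $k$. Kruglikov and Schneider \cite{KS} found that $\op{trdeg}\F_k-\op{trdeg}\F_{k-1}$ equals $1$ for $k=2$, $13$ for $k=3$ and $3k^2-7$ for $k>3$; see also the survey \cite{K2}. They further showed that finitely many invariants and invariant derivations generate all invariants, and that these separate generic orbits. We reprove these statements as Theorems \ref{count} and \ref{gen}.

The argument in \cite{KS}, which follows \cite{K1}, passes from eigenforms of $W$ to a hyper-Hermitian structure and then to a frame defined up to a finite group. The count is obtained by tracking stabilizers through the jet orders. To get rational generators, the algebraic extension has to be eliminated, and the global Lie--Tresse theorem \cite{KL} is invoked. Such extensions are studied in general in \cite{K3}.

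We use instead the four 1-forms
$$
(W^p)_{abcd}\,\nabla_e(W^q)^{ebcd}\,dx^a,\qquad p,q\in\{1,2\},
$$
computed for the metric in the conformal class that has $\op{Tr}W^2=\op{Tr}W^3$. They are rational and involve no choices. As a result every generic jet has exactly one normal form, and the invariants are the rational functions of its coefficients. No stabilizers have to be computed and no radicals have to be eliminated. Neither Rosenlicht's theorem nor the Lie--Tresse theorem is needed. We also verify two facts that \cite{KS} uses without proof: the prolonged self-duality equations are independent, and some self-dual jets satisfy the genericity conditions.

Several ingredients are borrowed. Fixing the scale by the Weyl tensor, the use of Liouville's theorem and the arithmetic in \eqref{dim} are as in \cite{K1,KS}. Normal forms for jets of general conformal structures appear in \cite[Ch.~8]{FG}, \cite{Gr} and Zhitomirskii's appendix to \cite{S}; we choose ours by the inner product method of Fischer and Belitskii. Lemma \ref{lin}(b) reflects the ellipticity of the self-dual deformation complex \cite{KK}. The contraction with $p=q=1$ is familiar from the conformally Einstein problem \cite{KNT}. Reading invariants from a cross-section is Cartan's method of moving frames; see \cite{FO}, and \cite{HK} for its rational version.

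\section{Rational invariants of self-dual structures}\label{S1}

\subsection{Jets and equivalence}

We work at the origin of $T=\R^4$. Let $P_k$ be the space of homogeneous polynomials of degree $k$, and let $S_k=P_k\ot S^2T^*$. The $k$-jet of a metric is written as
$$
g=\eta+h_1+\dots+h_k,\qquad h_j\in S_j.
$$
The orientation is recorded by the volume form $\mu\,dx^1\we\dots\we dx^4$ at $0$, where $\mu^2=\det\eta\ne0$. Denote by $\SD^k$ the variety of oriented $k$-jets with $W_-=O(|x|^{k-1})$. We will see in \S\ref{S21} that it is smooth and irreducible. Hence the jets of any one signature and orientation are Zariski dense in it. Where $W\neq0$, the relation $*W=W$ expresses $\mu$ rationally through $\eta$ and $W$, so $\mu$ adds no new rational functions for $k\geq2$.

Two jets are \emph{equivalent} if they are related by a transformation
$$
g\mapsto\rho\,\vp^*g,\qquad \vp(0)=0,\quad\rho(0)\ne0,
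$$
where the local diffeomorphism $\vp$ also transports the orientation. Thus $g$ and $-g$ define the same conformal structure; no scale-invariant rational function could tell them apart. The field $\F_k$ consists of the invariant rational functions on $\SD^k$. By Zariski density, allowing only orientation-preserving $\vp$ and positive $\rho$ gives the same field. Put $\F=\bigcup\F_k$. The algebra $\A_3\subset\F$ of \emph{rational-polynomial} invariants consists of those that can be written with a denominator of order at most $3$.

\subsection{The canonical coframe}

Let $\W_\pm$ be the 5-dimensional space of trace-free symmetric endomorphisms of $\La_\pm$, so that $W_\pm\in\W_\pm$ \cite{B}. For self-dual $g$ put
$$
f=\op{Tr}W^3/\op{Tr}W^2.
$$
The rescaling $g\mapsto\rho g$ divides the endomorphism $W$, and hence $f$, by $\rho$. So, where both traces are nonzero, $g_0=fg$ is the unique metric in the conformal class with $f\equiv1$. Using $g_0$ for the Weyl endomorphism, the Levi-Civita connection and the contractions, define
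\begin{equation}\label{theta}
\theta^{pq}=(W^p)_{abcd}\,\nabla_e(W^q)^{ebcd}\,dx^a,\qquad p,q\in\{1,2\}.
\end{equation}
These 1-forms are conformally invariant and rational in the 3-jet of $g$. At a point they depend linearly on $B=\nabla W\in T^*\ot\W_+$, and the condition $df=0$ for $g_0$ reads
\begin{equation}\label{df}
2\op{Tr}(WB)=3\op{Tr}(W^2B).
\end{equation}

\begin{lem}\label{frame}
Let $W\in\W_+$ have distinct complex eigenvalues and $f=1$. Then $B\mapsto(\theta^{pq})$ is an isomorphism from the space of solutions of \eqref{df} in $T^*\ot\W_+$ onto $(T^*)^4$.
\end{lem}

\begin{proof}
The source has dimension at least $20-4=16$, so it suffices to prove injectivity, and we may complexify. Take an orthonormal eigenbasis of $\La_+$, with eigenvalues $\lambda_1,\lambda_2,\lambda_3$. Up to a common factor its elements act on $T^*$ as anticommuting operators $J_i$ with $J_i^2=-1$. In this basis $B$ is a symmetric matrix of covectors $B_{ij}$, and $\nabla(W^q)$ has entries $(\lambda_i+\lambda_j)^{q-1}B_{ij}$. So, up to a common nonzero constant,
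\begin{align*}
\theta^{pq}&=\sum_{i,j}\lambda_i^p(\lambda_i+\lambda_j)^{q-1}J_iJ_jB_{ij}\\
&=-q\sum_i\lambda_i^{p+q-1}B_{ii}+\sum_{i<j}(\lambda_i+\lambda_j)^{p+q-2}\,u_{ij},
\end{align*}
where $u_{ij}=(\lambda_i-\lambda_j)J_iJ_jB_{ij}$.

Suppose that all $\theta^{pq}$ vanish. The difference $\theta^{21}-\theta^{12}$ gives $\sum\lambda_i^2B_{ii}=0$. Then \eqref{df} gives $\sum\lambda_iB_{ii}=0$, and $\sum B_{ii}=0$ because $B$ is trace-free. This is a Vandermonde system, so $B_{ii}=0$. What remains is $\sum_{i<j}(\lambda_i+\lambda_j)^m u_{ij}=0$ for $m=0,1,2$. The three sums $\lambda_i+\lambda_j$ are distinct, so this is again a Vandermonde system, and $B=0$.
\end{proof}

Relabel the forms \eqref{theta} as $\theta^1,\dots,\theta^4$. For $3\le k\le\infty$, call a jet in $\SD^k$ \emph{generic} if at the origin $W$ has distinct eigenvalues, $\op{Tr}W^2\cdot\op{Tr}W^3\ne0$, and the $\theta^i$ are linearly independent. These are Zariski open conditions on the 3-jet. We denote the set of generic jets by $\U^k$; Lemma \ref{param} will show that it is nonempty.

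Let $e_i$ be the frame dual to $\theta^i$. The Weyl tensor being that of $g_0$, the formulas
\begin{equation}\label{inv}
\gamma_{ij}=g_0(e_i,e_j),\qquad w_{ijkl}=W(e_i,e_j,e_k,e_l),\qquad [e_i,e_j]=c_{ij}^ke_k
\end{equation}
define invariants $\gamma_{ij},w_{ijkl}\in\F_3$ and $c_{ij}^k\in\A_3$. The total derivatives $\D_i$ along $e_i$ are invariant derivations, and they preserve $\A_3$.

\section{Normal forms of generic jets}\label{S2}

\subsection{The linearized equation}\label{S21}

Fix $(\eta,\mu)$ and $k\ge2$. Suppose that $\vp=x+X+\dots$ and $\rho=1+u+\dots$, where $X\in P_{k+1}\ot T$, $u\in P_k$, and the dots have higher degree. This transformation leaves the $(k-1)$-jet of $g$ unchanged and adds to $h_k$ the tensor
$$
K(X,u)=\mathcal L_X\eta+u\eta .
$$
Let $L_\pm:S_k\to P_{k-2}\ot\W_\pm$ be the linearizations of $W_\pm$ at the flat metric $\eta$. Since $\rho\,\vp^*\eta$ is conformally flat, $L_\pm K=0$. Put
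$$
N_k=\{h\in S_k:\ h_{ij}x^j=0,\ \eta^{ij}h_{ij}=0\}.
$$

\begin{lem}\label{lin}
For $k\geq2$ the following hold.
\begin{itemize}
\item[(a)] $K$ is injective and $S_k=\op{Im}K\oplus N_k$.
\item[(b)] Each of the maps $L_\pm:N_k\to P_{k-2}\ot\W_\pm$ is onto.
\item[(c)] For $k=2,3$ the map $(L_+,L_-):N_k\to P_{k-2}\ot(\W_+\oplus\W_-)$ is bijective.
\end{itemize}
\end{lem}

\begin{proof}
The statements are unaffected by complexification, so we may take $\eta$ to be the standard Euclidean metric.

(a) If $K(X,u)=0$, then $X$ is a conformal Killing field of $\R^4$. By Liouville's theorem such fields have degree at most $2$, so $X=0$ and $u=0$. Make the monomials orthogonal, with $\|x^\alpha\|^2=\alpha!$. Then $\p_i$ is adjoint to multiplication by $x^i$. So $K^*h=(2h_{ij}x^j,\op{Tr}h)$, and $N_k=(\op{Im}K)^\perp$.

(b) By (a) it is enough to show that $L_\pm$ is onto on $S_k$. The tensor $L_\pm h$ is the trace-free part of the restriction to $\La_\pm$ of the linearized curvature
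\begin{equation}\label{R}
R_{ijlm}=\tfrac12(\p_j\p_lh_{im}+\p_i\p_mh_{jl}-\p_i\p_lh_{jm}-\p_j\p_mh_{il}).
\end{equation}
Write $x=(y^1,y^2,y^3,t)$. The basis $dy^a\we dt\pm dy^b\we dy^c$ of $\La_\pm$, with $(a,b,c)$ cyclic, identifies $\W_\pm$ with trace-free symmetric $3\times3$ matrices. Take $h=h_{ab}\,dy^ady^b$ with $(h_{ab})$ trace-free. By \eqref{R},
$$
L_\pm h=\kappa\,(\p_t^2h_{ab})+(\text{terms with a $y$-derivative}),
$$
where $\kappa$ is a nonzero constant. Integrating twice in $t$, we obtain any monomial in $P_{k-2}\ot\W_\pm$ modulo terms of lower degree in $y$. Induction on that degree proves (b).

(c) Consider the subgroup $SU(2)\subset SO(4)$ that acts trivially on $\La_+$. Its complex irreducible constituents have dimension $1$ in $\W_+$ and $5$ in $\W_-$. They have dimension $2$ in $P_1\ot\W_+$, and $4$ or $6$ in $P_1\ot\W_-$. So the two summands of the target share no constituent, and the image, being invariant, is the sum of its two projections. By (b) the map is onto. By (a), $\dim N_2=10$ and $\dim N_3=40$, which are the dimensions of the targets.
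\end{proof}

By (a) and (b),
\begin{equation}\label{dim}
\dim(N_k\cap\op{Ker}L_-)=9\tbinom{k+3}3-4\tbinom{k+4}3-5\tbinom{k+1}3=3k^2-7.
\end{equation}

Now suppose that the $(k-1)$-jet of $g$ lies in $\SD^{k-1}$. The Taylor series of $W_-$ then starts in degree $k-2$. Being the leading term of a section of the bundle of anti-self-dual Weyl tensors, the term of this degree takes values in the fiber $\W_-$ at $0$. Thus the condition on $h_k$ is one equation
\begin{equation}\label{step}
L_-h_k=Q_k(\eta,\mu,h_1,\dots,h_{k-1})\quad\text{in }P_{k-2}\ot\W_-,
\end{equation}
where $Q_k$ is polynomial in its arguments and $1/\det\eta$. By (b) it is always solvable. Hence $\SD^k$ is a tower of affine bundles over the variety $\{\mu^2=\det\eta\ne0\}$, and so it is smooth and irreducible.

\subsection{The normal form}

Let $3\le k\le\infty$. Call a jet in $\U^k$ \emph{normal} if
$$
f=1+O(|x|^2),\qquad\theta^i|_0=dx^i,\qquad h_1=0,\qquad h_j\in N_j\quad(j\ge2).
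$$
The value $\eta$ is not prescribed. Denote the set of normal jets by $\N^k$.

\begin{lem}\label{nf}
Every $g\in\U^k$ is equivalent to exactly one normal jet $\nu(g)$. The coefficients of $\nu(g)$ belong to $\A_3$ and are regular on $\U^k$.
\end{lem}

\begin{proof}
First multiply $g$ by the Taylor polynomial of $f$ of degree one, which makes $f=1+O(|x|^2)$. Second, arrange $\theta^i|_0=dx^i$ by a linear change of coordinates. Third, remove the Christoffel symbols at $0$ by a quadratic change, which makes $h_1=0$. Finally, for $j=2,3,\dots$ in turn, use Lemma \ref{lin}(a) to move $h_j$ into $N_j$. Each step preserves the conditions already achieved. The parameters of the first two steps are regular functions on $\U^3$. Those of the other steps are linear in the current $h_j$, with coefficients regular on $\{\det\eta\ne0\}$ by Cramer's rule. So the result is polynomial in the jet coordinates, with coefficients regular on $\U^3$.

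Suppose that $g$ and $g'=\rho\,\vp^*g$ are both normal. The condition on $f$ gives $\rho=1+O(|x|^2)$, and the condition on $\theta^i$ gives $d_0\vp=\op{id}$. Both metrics have zero Christoffel symbols at $0$, so $\vp=x+O(|x|^3)$. If the first nonzero pair $(X,u)$ of terms of $(\vp-x,\rho-1)$ had degrees $(j+1,j)$ with $2\le j\le k$, then $K(X,u)=h_j'-h_j\in N_j$, contrary to Lemma \ref{lin}(a). Hence $\vp=x+O(|x|^{k+2})$ and $\rho=1+O(|x|^{k+1})$, so $g'=g$. In particular, the coefficients of $\nu$ are invariants.
\end{proof}

For $k=\infty$ the normalizing transformation is a formal series. By Borel's lemma it is the jet of a smooth one.

\begin{lem}\label{param}
The map $g\mapsto(\eta,\mu,W|_0)$ identifies $\N^3$ with the 14-dimensional variety of triples in which $W\in\W_+$ has distinct eigenvalues and $f=1$. For $k>3$, the projection $\N^k\to\N^{k-1}$ is an affine bundle of rank $3k^2-7$.
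\end{lem}

\begin{proof}
For $g=\eta+h_2+h_3$ we have $W_\pm=L_\pm h_2+L_\pm h_3+O(|x|^2)$, and $\nabla=\p$ at $0$. By Lemma \ref{lin}(c), the self-dual jets with $h_2\in N_2$ and $h_3\in N_3$ correspond linearly and bijectively to arbitrary pairs
$$
(W,\nabla W)|_0\in\W_+\oplus(T^*\ot\W_+).
$$
If $f=1+O(|x|^2)$, then $g$ and $g_0$ have the same 1-jet, so \eqref{theta} can be evaluated at $0$ using $g$. By Lemma \ref{frame}, for each triple in the statement there is exactly one $\nabla W|_0$ with $df|_0=0$ and $\theta^i|_0=dx^i$. Since $f$ is homogeneous of degree one in $W$, such triples exist over every $(\eta,\mu)$, and they depend on $10+5-1=14$ parameters.

For $k>3$ the only new conditions are $h_k\in N_k$ and \eqref{step}. So the second claim follows from Lemma \ref{lin}(b) and \eqref{dim}.
\end{proof}

In particular, generic jets exist in both signatures, and $\N^k=\nu(\U^k)$ is irreducible.

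\begin{lem}\label{field}
For $3\le k<\infty$, composition with $\nu$ identifies the field of rational functions on $\N^k$ with $\F_k$. The algebra $\A_3$ is generated over $\F_3$ by the coefficients of $\nu$.
\end{lem}

\begin{proof}
Write $F\in\F_k$ as a quotient $A/C$ of polynomials, with $C$ of order at most $3$ if $F\in\A_3$. The denominator is nonzero at some generic jet, say at $\tau(n)$, where $n$ is normal and $\tau$ is a transformation. Since $F$ is invariant, we may replace $A,C$ by $A\circ\tau,C\circ\tau$. This does not raise their orders, and now $C(n)\ne0$. Invariance gives $F=(A\circ\nu)/(C\circ\nu)$, and $C\circ\nu\in\F_3$ if $F\in\A_3$. Together with Lemma \ref{nf} this proves both claims.
\end{proof}

\section{Hilbert polynomial and Poincar\'e function}\label{S3}

Put $H(k)=\op{trdeg}\F_k-\op{trdeg}\F_{k-1}$, with $\F_{-1}=\R$, and $P(z)=\sum_{k\ge0}H(k)z^k$.

\begin{theorem}\label{count}
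For self-dual conformal structures of Riemannian or split signature,
$$
H(k)=\left\{\begin{array}{ll}
0, & k<2,\\
1, & k=2,\\
13, & k=3,\\
3k^2-7, & k>3,
\end{array}\right.
$$
and
$$
P(z)=\frac{z^2(1+10z+5z^2-17z^3+7z^4)}{(1-z)^3}.
$$
\end{theorem}

\begin{proof}
By Lemmas \ref{param} and \ref{field}, $\op{trdeg}\F_3=14$ and $H(k)=3k^2-7$ for $k>3$.

For $k\le2$ it suffices, by Zariski density, to consider Riemannian jets. All their 1-jets are equivalent, so $\F_1=\R$. By Lemma \ref{lin}, a 2-jet can be brought to the form $\eta+h_2$ with standard $(\eta,\mu)$ and $h_2\in N_2$, and it is then determined by $W$. If $W\ne0$, a rotation and a dilation with a constant rescaling reduce $W$ to $\op{diag}(1,s,-1-s)$. So $\op{trdeg}\F_2\le1$, and the nonconstant invariant $(\op{Tr}W^3)^2/(\op{Tr}W^2)^3$ gives equality. Thus $H(2)=1$ and $H(3)=13$.

The sequence $1,13,41,68,101,\dots$, preceded by zeros, has third differences $1,10,5,-17,7,0,0,\dots$, which gives $P(z)$.
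\end{proof}

\begin{rk}
The count for self-dual \emph{metrics} in \cite{KS} follows as well. The normalizing transformation in Lemma \ref{nf} is unique. So for $k\ge3$ a generic $k$-jet of a metric, modulo diffeomorphisms, is a point of $\N^k$ together with the $k$-jet of a conformal factor. This gives $14+35=49$ invariants of order at most $3$, of which $15-6=9$ come from the curvature tensor modulo rotations. Hence for every $k\geq3$ there are $3k^2-7+\binom{k+3}3=\frac16(k-1)(k^2+25k+36)$ new invariants.
\end{rk}

\section{The field of invariants and the quotient equation}\label{S4}

\subsection{Generators}

It remains to express the normal form through the invariants \eqref{inv}. We write $\D_J$ for a composition, possibly empty, of the derivations $\D_1,\dots,\D_4$.

\begin{theorem}\label{gen}
The algebra $\A_3$ and the field $\F$ are generated by the finitely many invariants \eqref{inv} and the four invariant derivations $\D_i$. Precisely, $\gamma_{ij}$ and $w_{ijkl}$ generate the field $\F_3$, we have
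$$
\A_3=\F_3[\D_J\gamma_{ij},\ \D_Jc_{ij}^k],
$$
and $\F$ is the field of fractions of $\A_3$. These generators are regular on $\U^\infty$ and separate all orbits in it. For finite $k\ge3$, the orbits in $\U^k$ are separated by $\A_3\cap\F_k$.
\end{theorem}

\begin{proof}
On $\N^3$ the invariants $\gamma_{ij}$ and $w_{ijkl}$ are the components of $\eta$ and $W|_0$, and these determine $\mu$ rationally. So they generate $\F_3$ by Lemmas \ref{param} and \ref{field}. By Lemmas \ref{nf} and \ref{field}, all the other claims follow once we show that the Taylor coefficients of $\nu(g)$ are polynomials in $\D_J\gamma_{ij}$, $\D_Jc_{ij}^k$ and $1/\det\gamma$.

We may compute $\nu(g)$ from any representative in any coordinates. Following Cartan, take $g_0=\gamma_{ij}\theta^i\theta^j$ in the formal coordinates $x\mapsto\exp(x^ie_i)(0)$. In them any function $F$ has the Taylor series
$$
\sum_m\frac1{m!}\,x^{i_1}\cdots x^{i_m}\,(e_{i_1}\cdots e_{i_m}F)(0).
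$$
The Euler field $E=x^i\p_i$ satisfies $\theta^i(E)=x^i$, so
$$
\mathcal L_E\theta^k=dx^k-c_{ij}^k\,x^i\theta^j.
$$
On 1-forms with coefficients in $P_m$, the operator $\mathcal L_E$ is multiplication by $m+1$. By induction on $m$, the Taylor coefficients of $\theta^k$ are polynomials in the $\D_Jc_{ij}^k$. Hence those of $g_0$ are polynomials in the $\D_J\gamma_{ij}$ and $\D_Jc_{ij}^k$.

This jet already has $f=1$ and $\theta^i|_0=dx^i$, so the first two steps in the proof of Lemma \ref{nf} do nothing. The other steps are polynomial in its Taylor coefficients and in $1/\det\eta=1/\det\gamma$.
\end{proof}

\subsection{The quotient equation}

Lemma \ref{nf} identifies the space of generic orbits with $\N^\infty$. In \cite{KS} the quotient is also presented as the system
\begin{equation}\label{quot}
W_-=0,\qquad I_1=x^1,\ \dots,\ I_4=x^4
\end{equation}
of nine equations on the nine components of the conformal structure. Here $I_i\in\F$ are invariants whose horizontal differentials are independent, so that they serve as canonical coordinates. The theorems above do not use this system. For completeness we check that such $I_i$ exist.

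If they did not, some nonzero derivation $a^i\D_i$, with $a^i\in\F_k$ and $k\ge4$, would annihilate $\F$. Choose a normal $k$-jet at which $v=(a^i)\in T$ is defined and nonzero. Its extensions to $\SD^{k+1}$ differ by arbitrary $h\in S_{k+1}$ with $L_-h=0$. Adding $h$ changes the derivative along $v$ of the degree $k$ term of $\nu$ by the $N_k$-component of $\p_vh$. So $\p_vh\in\op{Im}K$, and $\p_vL_+h=0$ for all such $h$, including complex ones.

Now take a complex null covector $\xi$ with $\xi(v)\ne0$, and a covector $\zeta$ such that $\sigma=\xi\we\zeta$ is nonzero and self-dual. By \eqref{R}, the linearized curvature of $h=\xi(x)^{k+1}\zeta\ot\zeta$ is a nonzero multiple of $\xi(x)^{k-1}\sigma\ot\sigma$. It takes values in $\W_+$, because $\sigma$ is null. So $L_-h=0$ and $\p_vL_+h\ne0$, a contradiction. Thus the $I_i$ exist, and \eqref{quot} describes the quotient wherever their differentials are defined and independent.

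\end{document}
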